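# Nonlinear stability of radiative shock profiles of arbitrary amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** For hyperbolic–elliptic systems of radiating-gas type, we prove that spectral stability of a shock profile implies nonlinear stability at heat-kernel rates, with no restriction on the amplitude. The profile may have subcritical sonic points or a subshock. We verify the hypotheses for every Majda-stable shock when the coupling is weak. In particular, the radiative Euler equations have nonlinearly stable profiles at every Mach number.

## 1. Introduction and results

Consider
$$u_t+f(u)_x+Lq_x=0,\qquad -q_{xx}+q+g(u)_x=0, \tag{1}$$
where $u\in\mathbb R^n$, $q\in\mathbb R$, $L$ is a constant vector, and $f,g$ are smooth. Let $K$ and $K'$ denote $\frac12e^{-|x|}$ and its derivative, and also convolution with these kernels. Then $q=-K'g(u)$ and $q_x=(1-K)g(u)$.

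### Previous results

Nguyen, Plaza and Zumbrun [NPZ] proved that profiles of *sufficiently small amplitude* are orbitally stable under small $L^1\cap H^4$ perturbations. Their $L^p$ decay rate is $t^{-\frac12(1-1/p)}$ for $p\ge2$. They left the large-amplitude problem for systems open.

For the radiative Euler equations, zero-mass stability was proved in [LCG]. Cheng and Eun [CE] recently proved stability, without rates, of shock–contact–rarefaction patterns under $H^2$ perturbations. Both results require weak waves.

Large profiles of the Euler system exist, and the strong ones contain a discontinuity, called a subshock [CGLL, M]. To my knowledge, stability at large amplitude was known only for scalar equations [KN, LMNPZ, O].

### Hypotheses

A *profile* is a stationary weak solution $(U,Q)$ with $U(\pm\infty)=u_\pm$. A nonzero speed can be absorbed into $f$. There are two cases.

* **(C)** $U$ is continuous. Put $\Omega=\mathbb R$.
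* **(S)** $U$ has one jump, $[U]=U(0+)-U(0-)\ne0$. Put $\Omega=\mathbb R\setminus\{0\}$.

Below, primes and subscripts $x$ are derivatives on $\Omega$, while $\partial$ is the distributional derivative on $\mathbb R$. Thus $\partial U=U'+[U]\delta_0$. Set
$$A=Df(U),\quad B=Dg(U),\quad \mathcal Mv=-Av+LK'(Bv),\quad \mathcal L=\partial\mathcal M .$$
The same objects at $u_\pm$ carry a subscript $\pm$.

**(H1)** $Df$ has distinct real eigenvalues on the closure of the range of $U$. Moreover $U\in W^{2,\infty}(\Omega)$, and $|U-u_\pm|+|U'|+|U''|\le Ce^{-\theta_0|x|}$ for $\pm x>0$, with $0<\theta_0\le 1$.

Let $a_j$ be the eigenvalues of $Df$, let $l_j,r_j$ be dual left and right eigenvectors, and put $d_j=(l_jL)(Dg\,r_j)$. Unless an argument is shown, these are evaluated at $U(x)$.

For a pair of states $(w_-,w_+)$, call mode $j$ on side $\pm$ *outgoing* if $\pm a_j(w_\pm)>0$, and *incoming* if $\pm a_j(w_\pm)<0$. The pair is *Majda stable* if no $a_j(w_\pm)$ vanishes and the outgoing $r_j(w_\pm)$, together with $w_+-w_-$, form a basis.

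**(H2)** $d_j(u_\pm)>0$ for all $j$.

**(H3)** Sonic points are subcritical: wherever $a_j=0$, we have $d_j>0$ and $d_j+2a_j'>0$. In case (S), the pair $(U(0-),U(0+))$ is Majda stable.

**(D)** The pair $(u_-,u_+)$ is Majda stable. If $\operatorname{Re}\lambda\ge0$, $v\in L^2$, $\beta\in\mathbb C$ and $\lambda v=\mathcal Lv+\beta\,\partial U$, then $v\in\mathbb C\,\partial U$. In case (S) this means $v=0$.

Condition (D) consists of the usual ingredients of the Evans condition: absence of unstable eigenvalues, transversality, and a nonzero Liu–Majda determinant.

### Results

Write $\langle t\rangle=1+t$ and $\nu_p=\frac12(1-\frac1p)$.

**Theorem 1.** *Assume (H1)–(H3) and (D). Let $u_0=U+v_0$, with*
$$E_0=\|v_0\|_{L^1}+\|v_0\|_{H^1(\Omega)}+\|v_0\|_{W^{1,\infty}(\Omega)}$$
*sufficiently small. In case (S), assume that the jump of $u_0$ satisfies the Rankine–Hugoniot condition for some speed. Then (1) has a global solution $u(x+\alpha(t),t)=U(x)+v(x,t)$ with data $u_0$ and $\alpha(0)=0$. For $2\le p\le\infty$,*
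$$\|v(t)\|_{W^{1,p}(\Omega)}+\|q(\cdot+\alpha(t),t)-Q\|_{W^{2,p}(\Omega)}\le CE_0\langle t\rangle^{-\nu_p},$$
$$|\alpha(t)|+\langle t\rangle^{1/2}|\dot\alpha(t)|\le CE_0 .$$
*Moreover $T^{-1}\int_0^T|\alpha-\alpha_\infty|\,dt\to0$, where $\alpha_\infty$ is the unique number for which $\int v_0+\alpha_\infty(u_+-u_-)$ lies in the span of the outgoing $r_j(u_\pm)$.*

The next three results need no spectral assumption.

**Theorem 2.** *Let $(u_-,u_+)$ be a Majda-stable pair of any amplitude, with $f(u_-)=f(u_+)$. Suppose that $Df(u_\pm)$ have distinct real eigenvalues and that (H2) holds. Replace $L$ by $\varepsilon L$. For all small $\varepsilon>0$, there is a profile of type (S) joining $u_-$ to $u_+$ that satisfies (H1)–(H3) and (D).*

The radiative Euler equations for a polytropic gas are
$$\varrho_t+(\varrho w)_x=0,\quad(\varrho w)_t+(\varrho w^2+\mathsf p)_x=0,\quad \mathsf E_t+((\mathsf E+\mathsf p)w+q)_x=0,$$
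$$-q_{xx}+\mathsf aq+\mathsf b(\vartheta^4)_x=0,\qquad \mathsf p=\mathsf R\varrho\vartheta=(\gamma-1)(\mathsf E-\tfrac12\varrho w^2).$$

**Corollary 3.** *Fix $\mathsf a,\mathsf b,\mathsf R>0$, $\gamma>1$, an upstream temperature, and any Mach number greater than $1$. If the upstream density is large enough, the shock has a radiative profile that is stable in the sense of Theorem 1.*

**Proposition 4.** *The small-amplitude profiles of [NPZ] satisfy (H1)–(H3) and (D).*

Thus Theorem 1 removes the amplitude restriction of [NPZ], admits subshocks, and replaces $H^4$ by $H^1\cap W^{1,\infty}$. For scalar equations it relaxes the condition $d+\frac92a'>0$ of [LMNPZ] to $d+2a'>0$, as anticipated there. We do not treat higher derivatives, composite waves, or sonic points violating (H3). Outside the regimes above, (D) remains a hypothesis.

**Method and credit.** We continue the resolvent analytically in weighted spaces, by a parametrix argument from scattering theory [DZ]. This gives decay near the shock. Conservation of mass, decomposed as in Liu [L], then controls the outgoing waves. No Green function for $\mathcal L$ is constructed.

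Closing the argument with a damping estimate and Goodman-type weights follows [MZ]. Boundary weights at a subshock appear in [YZ, FR]. The characteristic form of Kawashima's compensator is used in [B] for noncharacteristic relaxation profiles.

## 2. Preliminaries

**Lemma 5.** *There are $\sigma>0$ and functions $\phi_j\in W^{1,\infty}(\Omega)$ with positive lower bounds such that*
$$d_j+sa_j'-a_jl_j'r_j-a_j\phi_j'/\phi_j\ge4\sigma\qquad(0\le s\le2). \tag{2}$$
*On each component of $\Omega$, each $\phi_j$ may be multiplied by any positive constant.*

*Proof.* Take $\phi_j'/\phi_j=-Ma_je^{-|x|}$, so that the last term contributes $Ma_j^2e^{-|x|}$. By (H2) and (H3), the sum of the other terms is uniformly positive near infinity and near the zeros of $a_j$. Elsewhere $a_j^2e^{-|x|}\ge c>0$. Take $M$ large. ∎

The symbol of $\mathcal L_\pm$ is
$$P(\mu)=-\mu(A_\pm-sLB_\pm),\qquad s=\mu/(1-\mu^2).$$
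It satisfies the standard estimate
$$|e^{tP(i\xi)}|\le Ce^{-ct\xi^2/(1+\xi^2)}. \tag{3}$$
Indeed, evaluate everything at $u_\pm$. For small or large $|\xi|$, $s$ is small. The spectral projections $\Pi_j$ are then bounded, and the eigenvalues are
$$\lambda_j=-i\xi a_j-\frac{\xi^2}{1+\xi^2}\big(d_j+O(s)\big).$$
For the remaining compact set of $\xi$, use $A_0=\sum_j\frac{Br_j}{l_jL}\,l_j^Tl_j$. This matrix is positive definite, $A_0A$ is symmetric, and $A_0L=B^T$. Hence $Pe=\lambda e$ gives $(\operatorname{Re}\lambda)\,e^*A_0e=-\frac{\xi^2}{1+\xi^2}|Be|^2$. If $Be=0$, then $e$ is an eigenvector of $A$, contradicting (H2). This proves (3).

Let $\Gamma=\sum_a\Gamma_a$, where $a$ ranges over all $a_j(u_\pm)$ and their negatives, and
$$\Gamma_a(x,t)=\langle t\rangle^{-1/2}\big(1+|x-at|\langle t\rangle^{-1/2}\big)^{-5}.$$
Then $\Gamma$ is even in $x$, and it changes by a bounded factor when $t$ changes by at most $1$. Also
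$$\begin{gathered}\|\Gamma(t)\|_p\lesssim\langle t\rangle^{-\nu_p},\qquad \int_0^\infty\Gamma(x,t)\,dt\lesssim1,\\ \Gamma(x-y,t)\le(1+|y|)^5\Gamma(x,t),\qquad\Gamma(0,t)\lesssim\langle t\rangle^{-3}.\end{gathered}\tag{4}$$
For the time integral, substitute $(at-x)\langle t\rangle^{-1/2}$ when $ax\ge0$. Otherwise use $\Gamma_a(x,t)\le\Gamma_a(0,t)$.

**Lemma 6.** *For a Schwartz function $\rho$, the matrix kernel $G=G^\pm_\rho=e^{t\mathcal L_\pm}\rho$ satisfies*
$$|G|\lesssim\Gamma,\qquad |G_x|+|G_t|\lesssim\langle t\rangle^{-1/2}\Gamma .$$
*If $j$ is incoming at $u_\pm$, then $\Phi(y,t)=\int_{\pm x>0}l_j(u_\pm)G(x-y,t)\,dx$ satisfies*
$$|\Phi|\lesssim1,\qquad|\Phi_t(y,t)|\lesssim\Gamma(y,t),\qquad|\Phi(y,t)|\le C_y\langle t\rangle^{-2}.$$

*Proof.* Split $\hat\rho\,e^{tP}$ with a smooth cutoff near $\xi=0$. Away from $0$, (3) and Duhamel's formula show that every $\xi$-derivative of $e^{tP}$ is $O(e^{-ct})$. This part of $G$ decays exponentially in the Schwartz topology.

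Near $0$ we have $e^{tP}=\sum_k e^{t\lambda_k}\Pi_k$, with
$$|\partial_\xi^me^{t(\lambda_k+i\xi a_k)}|\lesssim\langle t\rangle^{m/2}e^{-ct\xi^2}.$$
Five integrations by parts bound the $k$th piece by $\Gamma_{a_k}$. A factor vanishing at $\xi=0$ gains $\langle t\rangle^{-1/2}$. This proves the bounds on $G$.

Since $l_j\Pi_k(0)=0$ for $k\ne j$, we can write $l_jG=G^1+\partial G^2$ with $|G^1|\lesssim\Gamma_{a_j}$ and $|G^2|\lesssim\Gamma$. As $\pm a_j<0$, integration over $\pm x>0$ gives the first and third bounds on $\Phi$. Finally, $\Phi_t=\mp l_j(\mathcal M_\pm G)(-y,t)$, and $\mathcal M_\pm\rho$ is Schwartz. ∎

Let $L^2_\eta$ and $H^1_\eta$ be the spaces with weight $e^{\eta|x|}$, and write $\|v\|_{(\eta)}=\|e^{\eta|x|}v\|_2$. Fix a sufficiently small $\theta\in(0,\theta_0/8]$.

**Lemma 7.** *The resolvent $R_\pm(\lambda)=(\lambda-\mathcal L_\pm)^{-1}:L^2\to H^1$ is analytic near every $\lambda\neq0$ with $\operatorname{Re}\lambda\ge0$. As a map $L^2_\theta\to H^1_{-\theta}$, it continues analytically to $\lambda=0$. On $\pm x>0$, $R_\pm(0)h$ is an $L^2$ function plus a constant combination of the outgoing $r_j(u_\pm)$.*

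*Proof.* The first claim follows from (3) and the invertibility of $A_\pm$.

For the rest, drop $\pm$. The determinant $\det(A-sLB)=(1-sBA^{-1}L)\det A$ is nonzero for imaginary $s$. Hence $P(\mu)^{-1}=O(|\mu|^{-1})$ in the strip $|\operatorname{Re}\mu|\le2\theta$. Diagonalizing near $\mu=0$ gives, for small $\lambda$,
$$(\lambda-P(\mu))^{-1}=\sum_j\frac{C_j(\lambda)}{\mu-\mu_j(\lambda)}+Y(\lambda,\mu).$$
Here $\mu_j=-\lambda/a_j+O(\lambda^2)$ and $C_j$ are analytic, with $C_j(0)=r_jl_j/a_j$. The remainder $Y$ is analytic and $O((1+|\mu|)^{-1})$ in the strip, so it maps $L^2_\theta$ to $H^1_\theta$.

For small $\lambda>0$, the $j$th term is convolution with $\operatorname{sgn}(a_j)1_{\{a_jx>0\}}e^{\mu_jx}C_j$. This operator is analytic from $L^2_\theta$ to $H^1_{-\theta}$ while $|\mu_j|<\theta$. Setting $\lambda=0$ gives the last claim. ∎

We also need a localization estimate. Let $\chi$ be smooth, equal to $0$ near $\mp\infty$ and to $1$ near $\pm\infty$. Then
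$$e^{-|x-y|}\big(|\chi(x)-\chi(y)|+|\chi(y)|\,|B(y)-B_\pm|\big)\lesssim e^{-4\theta(|x|+|y|)}. \tag{5}$$
So the nonlocal errors caused by commuting $\chi$ with $K$ or $K'$, and by freezing $B$, map $L^2_{-\theta}$ to $L^2_{2\theta}$.

Fix such cutoffs $\chi_\pm$, supported in $\pm x\ge-1$, with $\chi_++\chi_-=1$.

## 3. The resolvent

The unknown $\beta$ will be $\dot\alpha$. In case (S) it is determined by the jump condition. In case (C) we always impose
$$\beta=-\ell(v),\qquad \ell(v)=\|U'\|_2^{-2}\int U'\cdot v. \tag{6}$$

Let $D_\eta$ be the space of pairs $(v,\beta)$ with $v,(Av)'\in L^2_\eta(\Omega)$, subject to (6) in case (C). Let $X_\eta=L^2_\eta$ in case (C) and $X_\eta=L^2_\eta\oplus\mathbb C^n\delta_0$ in case (S). Write its elements as $h=h_0+h_1\delta_0$. Define maps $D_\eta\to X_\eta$ by
$$\mathcal T(\lambda)(v,\beta)=\lambda v-\mathcal Lv-\beta\,\partial U,\qquad \mathcal B(v,\beta)=\Lambda A^2v+LK(Bv)+\beta U',$$
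where $\Lambda\ge0$ is a constant. Since $\mathcal B$ maps $D_{2\theta}$ boundedly into $H^1_{2\theta}(\Omega)$, it is compact from $D_{2\theta}$ to $X_\theta$.

**Lemma 8.** *Let $0\le\eta\le2\theta$.*

*(a) For large $\Lambda$, the map $\mathcal T(\lambda)+\mathcal B:D_\eta\to X_\eta$ is invertible whenever $\operatorname{Re}\lambda\ge-\sigma$.*

*(b) The map $\mathcal T(\lambda):D_\eta\to X_\eta$ is invertible for large $\operatorname{Re}\lambda$.*

*(c) For some $R$, the map $\mathcal T(\lambda):D_0\to X_0$ is invertible when $\operatorname{Re}\lambda\ge-\sigma$ and $|\lambda|\ge R$. In this region $\|v\|_2+|\beta|\le C\|\mathcal T(\lambda)(v,\beta)\|_{X_0}$ uniformly.*

*Proof.* With $z_j=l_jv$, the equation $(\mathcal T+\mathcal B)(v,\beta)=h$ reads
$$\lambda z_j+(a_jz_j)'+\Lambda a_j^2z_j+\sum_kc_{jk}z_k=l_jh_0,\qquad c_{jk}=l_jLBr_k-a_kl_j'r_k .$$
The $c_{jk}$ belong to $W^{1,\infty}(\Omega)$. In case (S) we also have $[Av]-\beta[U]=h_1$. By (H3), the traces then satisfy $|z_{\rm out}|+|\beta|\lesssim|z_{\rm in}|+|h_1|$.

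Put $\mathfrak t=|v(0+)|+|v(0-)|+|\beta|$ in case (S), and $\mathfrak t=0$ in case (C). Multiply by $\psi_j\bar z_j$, where $\psi_j=\phi_j^2e^{2\eta|x|}$, and integrate the real part. Friedrichs' lemma justifies this at sonic points.

The boundary term $-\frac12[\psi_ja_j|z_j|^2]$ is positive for incoming modes. Scale the weights of the outgoing modes to be small. Then (2), with $s=\frac12$, gives
$$\begin{aligned}&\sum_j\int(\operatorname{Re}\lambda+4\sigma+\Lambda a_j^2-\eta|a_j|)\psi_j|z_j|^2+c\,\mathfrak t^2\\&\qquad\le\sum_{j\ne k}\Big|\int\psi_jc_{jk}z_k\bar z_j\Big|+\sum_j\Big|\int\psi_j\,l_jh_0\,\bar z_j\Big|+C|h_1|^2.\end{aligned}\tag{7}$$

(a) For $j\neq k$, strict hyperbolicity gives $a_j^2+a_k^2\ge c$. Hence
$$|z_jz_k|\le\epsilon|z|^2+C_\epsilon(a_j^2|z_j|^2+a_k^2|z_k|^2).$$
For large $\Lambda$, (7) therefore yields
$$(\operatorname{Re}\lambda+2\sigma)\|v\|_{(\eta)}^2+\mathfrak t^2\lesssim\frac{\|h_0\|_{(\eta)}^2}{\operatorname{Re}\lambda+2\sigma}+|h_1|^2. \tag{8}$$
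This remains true if the off-diagonal $c_{jk}$ are multiplied by any $\tau\in[0,1]$.

For $\tau=0$ and large real $\lambda$, we have scalar transport equations with Lipschitz speeds. They are solved along characteristics, in case (S) first for the incoming modes and then for the outgoing ones. The method of continuity gives (a). We fix this $\Lambda$.

(b) The operator $\mathcal B(\mathcal T+\mathcal B)^{-1}$ maps $X_\eta$ boundedly into $L^2_\eta$. By (8), its norm on $L^2_\eta$ is $O((\operatorname{Re}\lambda)^{-1/2})$. A Neumann series proves (b). It also proves (c) for $\operatorname{Re}\lambda\ge R_1$, with $R_1$ large.

(c) Let $-\sigma\le\operatorname{Re}\lambda\le R_1$ and $\mathcal T(v,\beta)=h$. Put $\mathcal N=\|v\|_2+\mathfrak t+\|h\|_{X_0}$. Use (7) with $\Lambda=\eta=0$ and with $h_0$ replaced by $h_0+LK(Bv)+\beta U'$.

Testing the equation gives $|\lambda|\,|\int\varphi\cdot v|\lesssim\|\varphi\|_{H^1(\Omega)}\mathcal N$. In particular $\|K(Bv)\|_2\lesssim\mathcal N/|\lambda|$ by duality. So the two added terms contribute $O(\mathcal N^2/|\lambda|)$.

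For $j\ne k$, the equations give
$$(a_ja_kz_k\bar z_j)'=-i(\operatorname{Im}\lambda)(a_j-a_k)z_k\bar z_j+O_{L^1}(\mathcal N^2).$$
Multiply by the Lipschitz function $\psi_jc_{jk}/(a_j-a_k)$ and integrate by parts. This shows that the cross terms in (7) are $O(\mathcal N^2/|\operatorname{Im}\lambda|)$.

For large $|\operatorname{Im}\lambda|$ these errors are absorbed, which proves the estimate. Invertibility follows by continuity from $\operatorname{Re}\lambda=R_1$. ∎

For $w=(w_-,w_+)$ put $\mathcal Jw=\chi_-w_-+\chi_+w_+$. We pair this function with $\beta=0$ in case (S), and with (6) in case (C). By (H1) and (5),
$$\mathcal T(\lambda)\mathcal Jw=\sum_\pm\chi_\pm(\lambda-\mathcal L_\pm)w_\pm+\mathcal Cw, \tag{9}$$
where $\mathcal C:H^1_{-\theta}(\mathbb R)^2\to X_{2\theta}$ is bounded and independent of $\lambda$.

Fix $\rho_1$ with $\hat\rho_1\in C_c^\infty$ equal to $1$ near $0$. Let $\mathcal Hk=k-\rho_1*k$.

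**Proposition 9.** *For some $\omega>0$, the maps*
$$\mathcal T(\lambda)^{-1}:X_\theta\to L^2_{-\theta}\times\mathbb C,\qquad\mathcal T(\lambda)^{-1}\mathcal H:L^2\to L^2_{-\theta}\times\mathbb C$$
*extend to bounded analytic functions on $\operatorname{Re}\lambda>-\omega$.*

*Proof.* **Meromorphic continuation.** Let $\mathbf Rh=(R_-h_0,R_+h_0)$. By Lemma 7, this is analytic on a connected neighborhood of the closed right half-plane. By (9),
$$\mathcal T\mathcal J\mathbf R=I+Z_1,\qquad Z_1h=\mathcal C\mathbf Rh-h_1\delta_0,$$
and $Z_1$ maps $X_\theta$ to $X_{2\theta}$. Thus $Z_2=\mathcal B(\mathcal T+\mathcal B)^{-1}Z_1$ is compact on $X_\theta$. Fix a large real $\lambda_1$ and set
$$\mathcal P(\lambda)=\mathcal J\mathbf R-(\mathcal T+\mathcal B)^{-1}Z_1-\mathcal T(\lambda_1)^{-1}Z_2(\lambda_1).$$
Then $\mathcal T\mathcal P=I+Z$, where
$$Z(\lambda)=Z_2(\lambda)-\mathcal T(\lambda)\mathcal T(\lambda_1)^{-1}Z_2(\lambda_1)$$
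is compact, analytic, and zero at $\lambda_1$.

By the analytic Fredholm theorem, $\mathcal R=\mathcal P(I+Z)^{-1}:X_\theta\to D_{-\theta}$ is a meromorphic right inverse of $\mathcal T$. Near each $\lambda\neq0$ with $\operatorname{Re}\lambda\ge0$, it takes values in $D_0$. It therefore agrees with the inverse in Lemma 8(c).

**Absence of poles.** Suppose that $\lambda_0$ is a pole with $\operatorname{Re}\lambda_0\ge0$. For a suitable $h$, the leading Laurent coefficient $(v,\beta)$ of $\mathcal Rh$ is a nonzero solution of $\mathcal T(\lambda_0)(v,\beta)=0$. If $\lambda_0\ne0$, then $v\in L^2$. We show that the same holds when $\lambda_0=0$.

Take $\chi$ as in (5), supported beyond the origin and all sonic points. Write $\mathcal Rh=(v_\lambda,\beta_\lambda)$. For small $\lambda>0$,
$$\chi v_\lambda=R_\pm(\lambda)\big(\chi h+\beta_\lambda\chi U'+(\chi\mathcal L-\mathcal L_\pm\chi)v_\lambda\big).$$
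The last two terms define a bounded map $D_{-\theta}\to L^2_\theta$. Take the leading coefficient as $\lambda\downarrow0$. Lemma 7 gives $v-v_\pm\in L^2(\mathbb R_\pm)$, where $v_\pm$ is a constant combination of outgoing eigenvectors.

The equation says that $\mathcal Mv+\beta U$ is constant. Comparing the two ends gives
$$A_+v_+-A_-v_-=\beta(u_+-u_-).$$
Majda stability forces $v_\pm=0$, so $v\in L^2$.

Now (D) gives $v=c\,\partial U$. In case (S), $v=0$ and hence $\beta=0$. In case (C), $\beta=-c$ and $\mathcal LU'=0$, so $(\lambda_0+1)c=0$. Both cases contradict $(v,\beta)\ne0$. Compactness in $|\lambda|\le R+1$ and Lemma 8(c) now prove the first assertion.

**The second map.** By (3), $\mathbf R\mathcal H:L^2\to H^1(\mathbb R)^2$ is analytic on some half-plane $\operatorname{Re}\lambda>-c$. By (9),
$$\mathcal T^{-1}\mathcal H=\mathcal J\mathbf R\mathcal H-\mathcal R\,\mathcal C\mathbf R\mathcal H .$$
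This gives the continuation for bounded $\lambda$. Lemma 8(c) covers large $\lambda$. ∎

## 4. The linear estimate

**Proposition 10.** *Let $v,F\in L^\infty(0,T;L^1\cap H^1(\Omega))$, $v_t\in L^\infty(0,T;L^2)$ and $\beta\in L^\infty(0,T)$ satisfy*
$$v_t=\mathcal Lv+\beta\,\partial U+\partial F,\qquad v(0)=v_0, \tag{10}$$
*together with (6) in case (C). Assume*
$$\|v_0\|_{L^1\cap H^1(\Omega)}\le E,\qquad\|F(t)\|_{H^1(\Omega)}\le E\langle t\rangle^{-3/4}.$$
*Put $\alpha(t)=\int_0^t\beta$. Then, for Schwartz $\rho$ and $p=2,\infty$,*
$$\|\rho*v(t)\|_p\le C_\rho E\langle t\rangle^{-\nu_p},\qquad|\alpha(t)|\le CE,$$
*with constants independent of $T$. If the hypotheses hold for every $T$ with the same $E$, then $T^{-1}\int_0^T|\alpha-\alpha_\infty|\,dt\to0$.*

*Proof.* Normalize $E=1$.

**Step 1: local decay.** Put $b(t)=\|v(t)\|_{(-\theta)}+|\beta(t)|+\langle t\rangle^{-1/2}$. We claim that
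$$\int_{(t-1)_+}^tb^2\,ds\lesssim\langle t\rangle^{-1}. \tag{11}$$
Let $\psi$ be compactly supported and smooth except for a unit jump at $0$. Define
$$\tilde F=F+e^{-t}\mathcal Mv_0,\qquad k=e^{-t}v_0+\partial(\tilde F-[\tilde F]\psi),\qquad w_\pm=\int_0^tG^\pm_{\rho_1}(t-s)*k(s)\,ds .$$
Then $\|k\|_2\lesssim\langle t\rangle^{-3/4}$. By Lemma 6,
$$\|w_\pm\|_{W^{1,\infty}}\lesssim\int_0^t\big(\langle t-s\rangle^{-1/2}e^{-s}+\langle t-s\rangle^{-3/4}\langle s\rangle^{-3/4}\big)ds\lesssim\langle t\rangle^{-1/2}.$$

Let $\tilde v=v-e^{-t}v_0-\mathcal Jw$. Put $\tilde\beta=\beta$ in case (S) and $\tilde\beta=-\ell(\tilde v)$ in case (C). By (9),
$$\tilde v_t-\mathcal L\tilde v-\tilde\beta\,\partial U=\mathcal Hk+h,\qquad\tilde v(0)=0.$$
Here $h=[\tilde F]\partial\psi-\mathcal Cw$ in case (S), and $h=-e^{-t}\ell(v_0)U'-\mathcal Cw$ in case (C). In both cases $\|h\|_{X_\theta}\lesssim\langle t\rangle^{-1/2}$.

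Take the Laplace transform over $[0,t]$ and apply $\mathcal T(\lambda)^{-1}$ for large $\operatorname{Re}\lambda$. This inverse is bounded and analytic, so the endpoint term $e^{-\lambda t}\tilde v(t)$ affects only times $\ge t$. Proposition 9 and the Paley–Wiener theorem therefore give
$$\int_0^te^{2\omega s}\big(\|\tilde v\|_{(-\theta)}^2+|\tilde\beta|^2\big)ds\lesssim\int_0^te^{2\omega s}\big(\|k\|_2^2+\|h\|_{X_\theta}^2\big)ds\lesssim e^{2\omega t}\langle t\rangle^{-1}.$$
This proves (11). Every kernel integrated against $b$ below varies by a bounded factor on unit time intervals. In those integrals we may thus replace $b(s)$ by $\langle s\rangle^{-1/2}$.

**Step 2: equations on the two sides.** Let $v^\pm=\chi_\pm v$ and $m_\pm(t)=\int v^\pm$. Then
$$v^\pm_t=\partial\big(\chi_\pm(\mathcal Mv+F)\big)+\mu_\pm,\qquad\mu_\pm=\beta\chi_\pm\partial U-\chi_\pm'(\mathcal Mv+F).$$
The measure $\mu_\pm$ has mass $\dot m_\pm$, and $\int e^{\theta|x|}d|\mu_\pm|\lesssim b$. So $\mu_\pm-\dot m_\pm\delta_0$ is the derivative of a function bounded by $Cbe^{-\theta|x|}$. By (5), also $\|\chi_\pm\mathcal Mv-\mathcal M_\pm v^\pm\|_{(\theta)}\lesssim b$. Hence
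$$v^\pm_t=\mathcal L_\pm v^\pm+\dot m_\pm\delta_0+\partial(\chi_\pm F+e_\pm),\qquad|\dot m_\pm|+\int(1+|y|)^5|e_\pm|\,dy\lesssim b .$$
With $G=G^\pm_\rho$, Duhamel's formula gives
$$\rho*v^\pm(t)=G(t)*v^\pm(0)+\int_0^tG(t-s)\dot m_\pm\,ds+\int_0^tG_x(t-s)*(\chi_\pm F+e_\pm)\,ds. \tag{12}$$
The bound $|\dot m_\pm|\lesssim b$ does not suffice for the middle term, so we examine the masses more closely.

**Step 3: the masses.** Integrating (10) gives $m_++m_-=\int v_0+\alpha(u_+-u_-)$. Call $l_j(u_\pm)m_\pm$ an *incoming mass* when $j$ is incoming at $u_\pm$. By Majda stability:

* $\alpha-\alpha_\infty$ is a fixed linear combination of the incoming masses;
* $\dot m_\pm$ are fixed linear combinations of their derivatives.

Let $m$ be an incoming mass on the $+$ side; the other side is symmetric. Use (12) with a unit-mass $\rho_0\in C_c^\infty(1,2)$, so that $\rho_0*v^+$ is supported in $x\ge0$. Multiply by $l_j(u_+)$ and integrate over $x>0$. With $\kappa(y,t)=-l_j(u_+)G^+_{\rho_0}(-y,t)$, we obtain $m=m^0+m^1+m^2$, where
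$$\begin{aligned}m^0&=\int\Phi(y,t)v^+(y,0)\,dy,\\ m^1&=\int_0^t\Big(\Phi(0,t-s)\dot m_+(s)+\int\kappa(y,t-s)e_+(y,s)\,dy\Big)ds,\\ m^2&=\int_0^t\!\!\int\kappa(y,t-s)\chi_+(y)F(y,s)\,dy\,ds .\end{aligned}$$
Lemma 6 and (4) give
$$|m^0|+\|\dot m^0\|_{L^1(0,T)}\lesssim1,\qquad|\dot m^0|\lesssim\langle t\rangle^{-1/2},$$
$$|m^1|\lesssim\int_0^t\langle t-s\rangle^{-2}b\,ds\lesssim\langle t\rangle^{-1/2},\qquad|m^2|\lesssim\int_0^t\langle t-s\rangle^{-1/4}\langle s\rangle^{-3/4}ds\lesssim1 .$$
Thus $|\alpha|\lesssim1$.

For global solutions, $m^0\to0$ by dominated convergence. The function $\int_0^T\Gamma(\cdot,t)\,dt$ is bounded and has $L^1$ norm $O(T)$, so its $L^2$ norm is $O(T^{1/2})$. Therefore
$$\int_0^T|m^2|\,dt\lesssim T^{1/2}\int_0^T\|F\|_2\,ds\lesssim T^{3/4}.$$
This proves the mean convergence of $\alpha$.

**Step 4: estimate of (12).** The initial term is $O(\langle t\rangle^{-\nu_p})$ in $L^p$. The term with $F$ is bounded by
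$$\int_0^t\langle t-s\rangle^{-\frac14-\nu_p}\langle s\rangle^{-3/4}ds\lesssim\langle t\rangle^{-\nu_p}. \tag{13}$$
The term with $e_\pm$ is bounded pointwise by a constant times
$$J(x,t)=\int_0^t\langle t-s\rangle^{-1/2}\Gamma(x,t-s)\langle s\rangle^{-1/2}ds .$$
We have $\|J\|_1\lesssim1$. Split the integral at $t/2$, using the supremum bound in (4) on the first half and the time-integral bound on the second. This gives $\|J\|_\infty\lesssim\langle t\rangle^{-1/2}$. Hence $\|J\|_p\lesssim\langle t\rangle^{-\nu_p}$.

It remains to bound $\int_0^tG(t-s)\dot m^i\,ds$ for $i=0,1,2$.

For $i=0$, the bounds on $\dot m^0$ and the same splitting give $O(1)$ in $L^1$ and $O(\langle t\rangle^{-1/2})$ in $L^\infty$.

For $i=1$, integration by parts gives $\rho\,m^1(t)+\int_0^tG_t(t-s)m^1\,ds$. This is $O(|\rho|\langle t\rangle^{-1/2}+J)$.

For $i=2$, work entrywise. The term equals $\int_0^t\int H(x,y,t-s)\chi_+F(y,s)\,dy\,ds$, where
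$$H(x,y,\tau)=G(x,\tau)\kappa(y,0)+\int_0^\tau G(x,\tau-s)\kappa_t(y,s)\,ds .$$
For $\tau\le1$ we have $|H|\lesssim\Gamma(x,0)\Gamma(y,0)$. For $\tau\ge1$, take $\zeta(s)$ equal to $1$ on $[0,\tau/3]$ and to $0$ on $[2\tau/3,\tau]$, with $|\zeta'|\lesssim1/\tau$. Integration by parts gives
$$H=\int_0^\tau\Big(G_t(x,\tau-s)\,\zeta\kappa+G(x,\tau-s)\,\partial_s\big((1-\zeta)\kappa\big)\Big)ds .$$
Thus
$$|H|\lesssim\tau^{-1/2}\,\Xi,\qquad\Xi=\int_0^\tau\Gamma(x,\tau-s)\Gamma(y,s)\,ds.$$
By (4), $\int\Xi\,dx+\int\Xi\,dy\lesssim1$ and $\Xi\lesssim\tau^{-1/2}$. By Schur's test and Cauchy–Schwarz, $H$ maps $L^2$ to $L^p$ with norm $O(\langle\tau\rangle^{-1/4-\nu_p})$ for $p=2,\infty$. Now (13) finishes the proof. ∎

## 5. Proof of Theorem 1

Work in the frame moving with speed $\beta=\dot\alpha$, and write $u=U+v$. Equation (1) becomes (10) with
$$F=\beta v-\big(f(u)-f(U)-Av\big)+LK'\big(g(u)-g(U)-Bv\big).$$
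In case (C), $\beta$ is given by (6). In case (S), it is given by $[f(u)]=\beta[u]$. For small $v$, both cases give $|\beta|\lesssim\|v\|_\infty$, so
$$\|F\|_{H^1(\Omega)}\lesssim\|v\|_\infty\|v\|_{H^1(\Omega)}. \tag{14}$$
On $\Omega$, with $\mathbb A=Df(u)-\beta$, the equation reads
$$v_t+\mathbb Av_x=S:=-(\mathbb A-A)U'-L(1-K)\big(g(u)-g(U)\big). \tag{15}$$

**Lemma 11 (damping).** *Let $v$ be a solution that is Lipschitz on each component of $\Omega\times[0,T]$ and bounded in $H^1(\Omega)$. Suppose $\|v(t)\|_{W^{1,\infty}(\Omega)}\le\delta$, with $\delta$ small. Then for $p=2,\infty$,*
$$\|v_x(t)\|_p\lesssim e^{-\sigma t}\|v_0'\|_p+\sup_{s\le t}e^{-\sigma(t-s)}\big(\|v(s)\|_p+\|v(s)\|_\infty\big).$$

*Proof.* Put
$$w_j=l_j(u)v_x,\qquad y_j=l_j(u)v,\qquad \mathcal D_j=\partial_t+(a_j(u)-\beta)\partial_x,$$
and let $\mathfrak r=|v|+K|v|+e^{-\theta_0|x|}\|v\|_\infty$. From (15),
$$S=O(\mathfrak r),\qquad S_x=-(A'+LB)v_x+O(\delta|v_x|+\mathfrak r),$$
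$$\mathbb A_x=A'+O(\delta),\qquad \mathcal D_j(l_j(u))=a_jl_j'+O(\delta).$$
Differentiating (15) therefore gives
$$\mathcal D_jw_j+\sum_kb_{jk}w_k=O(\delta|w|+\mathfrak r),\qquad b_{jk}=l_j(2A'+LB)r_k-a_jl_j'r_k, \tag{16}$$
while (15) itself gives
$$\mathcal D_jy_k=(a_j(u)-a_k(u))w_k+O(\mathfrak r). \tag{17}$$
These equations hold in distributions. They are scalar transport equations with Lipschitz speeds and bounded sources, so they also hold along almost every characteristic. This justifies the traces and chain rules below.

The $b_{jk}$ are Lipschitz on $\Omega$, and $b_{jj}=d_j+2a_j'-a_jl_j'r_j$. Define
$$W_j=\phi_j\Big(w_j+\sum_{k\ne j}\frac{b_{jk}}{a_j-a_k}\,y_k\Big).$$
By (17), the off-diagonal terms of (16) cancel:
$$\mathcal D_jW_j+(b_{jj}-a_j\phi_j'/\phi_j)W_j=O(\delta|W|+\mathfrak r). \tag{18}$$

In case (S), differentiating the jump condition in time gives $[\mathbb A^2v_x]+\dot\beta[u]=[\mathbb AS]$. Majda stability is an open condition, so $|w_{\rm out}|\lesssim|w_{\rm in}|+\|v\|_\infty$ at $x=0\pm$. By scaling down the outgoing weights before choosing $\delta$, we obtain
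$$|W_{\rm out}|\le\epsilon|W_{\rm in}|+C\|v\|_\infty$$
for any prescribed $\epsilon>0$.

For $2\le p<\infty$, multiply (18) by $p|W_j|^{p-2}W_j$, integrate, and sum over $j$. For $\epsilon$ small, independently of $p$, the boundary terms contribute at most $(C\|v\|_\infty)^p$. Use (2) with $s=2-1/p$, and then Young's inequality. With $\|W\|_p^p=\sum_j\|W_j\|_p^p$, this gives
$$\frac d{dt}\|W\|_p^p+2p\sigma\|W\|_p^p\le C^p\big(\|v\|_p+\|v\|_\infty\big)^p,$$
with $C$ independent of $p$. Integrate in time and take $p$th roots. Then set $p=2$, or let $p\to\infty$. ∎

**Lemma 12 (local existence).** *There are $T_0,C_1>0$ with the following property. Let $v_0\in L^1\cap H^1(\Omega)$ be small in $W^{1,\infty}(\Omega)$ and, in case (S), satisfy the jump condition. Then a Lipschitz solution exists on $[0,T_0]$. It is bounded in $L^1$, and*
$$\|v(t)\|_{H^1\cap W^{1,\infty}(\Omega)}\le C_1\|v_0\|_{H^1\cap W^{1,\infty}(\Omega)}.$$

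*Proof.* We use the classical iteration by characteristics; see [LY]. In case (S), (H3) and the implicit function theorem rewrite the jump condition as $z_{\rm out}=\Psi(z_{\rm in})$ and $\beta=\Psi_0(z_{\rm in})$. Here $z_j=l_jv(0\pm)$.

Let $\delta=\|v_0\|_{W^{1,\infty}}$. Consider functions $\bar v$ with $\bar v(0)=v_0$ and space-time $W^{1,\infty}$ norm at most $M\delta$. Freeze $\mathbb A$ and $S$ in (15) at $\bar v$. In case (S), impose
$$z_{\rm out}-D\Psi(0)z_{\rm in}=\Psi(\bar z_{\rm in})-D\Psi(0)\bar z_{\rm in}.$$
This is a linear strictly hyperbolic problem with Lipschitz coefficients and compatible Lipschitz data. Its boundary is noncharacteristic, and the boundary condition determines the outgoing modes. It therefore has a unique Lipschitz solution.

The operator $K$ is bounded on $L^\infty$ and on $W^{1,\infty}(\Omega)$. So the source is $O(\delta+M\delta T_0)$, with Lipschitz constant $O(M\delta)$. Integrating the characteristic components of $v$ and $v_x$ gives
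$$\|v\|_{W^{1,\infty}}\le C\delta(1+MT_0+M^2\delta),\qquad\|v^1-v^2\|_\infty\le C(T_0+M\delta)\|\bar v^1-\bar v^2\|_\infty,$$
with $C$ independent of $M$ while $M\delta$ is small. Take $M=3C$, and then $T_0$ and $\delta$ small. The iteration is a contraction on a set that is complete in the supremum norm.

For the fixed point, (16) and (17) give $\mathcal D_jy_j=O(\mathfrak r)$ and $\mathcal D_jw_j=O(|w|+\mathfrak r)$, with boundary values $O(\delta)$. Apply Gronwall's inequality with the weight $e^{-\epsilon|x|}$ and let $\epsilon\downarrow0$. This gives the $L^1$ and $H^1$ bounds. ∎

*Proof of Theorem 1.* Let
$$N(T)=\sup_{t\le T}\sum_{p=2,\infty}\langle t\rangle^{\nu_p}\|v(t)\|_{W^{1,p}(\Omega)},$$
and let $N_0(T)$ be the same quantity with $L^p$ norms. While $N$ is small, Lemma 11 gives $N\le C(E_0+N_0)$. By (14), Proposition 10 applies with $E=C(E_0+N^2)$.

Let $\rho_\pm\ge0$ be unit-mass mollifiers supported in $\mp[0,\epsilon]$. On $\pm x>0$, the average $\rho_\pm*v$ does not cross the origin. Hence
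$$\|v\|_p\le2\epsilon\|v_x\|_p+\|\rho_+*v\|_p+\|\rho_-*v\|_p .$$
It follows that $N_0\le2\epsilon N+C_\epsilon(E_0+N^2)$. Fixing $\epsilon$ small, we obtain
$$N(T)\le C_*\big(E_0+N(T)^2\big), \tag{19}$$
where we may assume $N(0)\le C_*E_0$.

Suppose $N(T)\le2C_*E_0$. Lemma 12 extends the solution to $T+T_0$ with $N(T+T_0)\le CE_0$, where $C$ is independent of $T$. For small $E_0$, (19) improves this to $N(T+T_0)\le2C_*E_0$. By induction, the solution is global and $N\le2C_*E_0$.

Interpolation gives the intermediate values of $p$. The claims on $\alpha$ follow from Proposition 10 and $|\beta|\lesssim\|v\|_\infty$. The claim on $q$ follows from $q-Q=-K'(g(u)-g(U))$. ∎

## 6. Verification of the hypotheses

### Proof of Theorem 2

**Existence.** Let $V_\pm(s)$ be the solution near $u_\pm$ of $f(V_\pm)=f(u_\pm)-sL$. We seek $U=V_{\operatorname{sgn}x}(\varepsilon Q)$ with
$$Q=-K'g\big(V_{\operatorname{sgn}x}(\varepsilon Q)\big).$$
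Use the norm $\sup e^{|x|/2}|Q|$ on continuous functions. The right side equals $-\frac12(g(u_+)-g(u_-))e^{-|x|}$ plus a map whose size and Lipschitz constant are $O(\varepsilon)$ on bounded sets. So there is a fixed point.

Since $f(U)+\varepsilon LQ$ is constant, this is a profile. On $\Omega$ we have $Q'=(1-K)g(U)$ and $Q''=Q+g(U)'$. Hence
$$|U-u_\pm|+|U'|+|U''|\le C\varepsilon e^{-|x|/2}.$$
There are no sonic points, and the subshock is Majda stable by continuity. Thus (H1)–(H3) hold.

**Condition (D).** Let $v\in L^2$ solve $\lambda v=\mathcal Lv+\beta\,\partial U$, with $\operatorname{Re}\lambda\ge0$. Then $v\in H^1(\Omega)$. All constants below are independent of $\varepsilon$ and $\lambda$. Put
$$\mathcal N=\|v\|_{(-1/8)}+|v(0+)|+|v(0-)|+|\beta|,\qquad z_j^\pm=1_{\{\pm x>0\}}l_jv,$$
$$I^\pm_{jk}=\big((1-K)z_k^\pm,z_j^\pm\big)_{L^2},\qquad I=\sum_{j,\pm}I_{jj}^\pm .$$
Each $I^\pm_{jj}$ is nonnegative. Let $d^\pm_{jk}=(l_jL)(Dg\,r_k)$, evaluated at $u_\pm$. On $\pm x>0$,
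$$\lambda z_j^\pm+(a_jz_j^\pm)'+\varepsilon\sum_kd^\pm_{jk}(1-K)z_k^\pm=O(\varepsilon\mathcal N)\quad\text{in }L^2_{1/8}. \tag{20}$$
The error collects the variation of the coefficients, the term $\beta U'$, and the action of $K$ across the origin.

Multiply (20) by $\psi_j\bar z_j^\pm$, where
$$\psi_j=\kappa_j^\pm\big(1+\tfrac12\operatorname{sgn}(\pm a_j)e^{-|x|/4}\big).$$
Take $\kappa_j^\pm=1$ for incoming modes and a small fixed constant for outgoing modes. Then $-a_j\psi_j'\ge ce^{-|x|/4}$. As in (7), the boundary terms control the traces and $\beta$. Replacing $\psi_j$ by $\kappa_j^\pm$ in the nonlocal terms costs $O(\varepsilon\mathcal N^2)$. Since $d_{jj}^\pm>0$, we get
$$\mathcal Q:=\operatorname{Re}\lambda\,\|v\|_2^2+\mathcal N^2+\varepsilon I\le C\varepsilon\Big(\mathcal N^2+\sum_\pm\sum_{j\ne k}|I_{jk}^\pm|\Big). \tag{21}$$

To bound the cross terms, write (20) on the whole line with the constant speed $a_j(u_\pm)$. This adds three errors: a multiple of $\delta_0$, the term $\partial((a_j-a_j(u_\pm))z_j^\pm)$, and the tails of $Kz_k^\pm$ on the opposite half-line. Apply $K'$ and use $K'\partial=K-1$. Dropping the superscript $\pm$, we obtain
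$$\lambda K'z_j-a_j(u_\pm)(1-K)z_j+\varepsilon\sum_md_{jm}K'(1-K)z_m=O(\mathcal N)\quad\text{in }L^2_{1/8}(\mathbb R).$$
Pair equation $k$ with $z_j$, and subtract the pairing of $z_k$ with equation $j$. The operator $K'$ is bounded, skew-adjoint, and commutes with $1-K\ge0$. Therefore
$$2\operatorname{Re}\lambda\,(K'z_k,z_j)+\big(a_j(u_\pm)-a_k(u_\pm)\big)I_{jk}=O(\varepsilon I+\mathcal N^2).$$
Hence $|I_{jk}^\pm|\le C\mathcal Q$ for $j\ne k$, and (21) gives $\mathcal Q\le C\varepsilon\mathcal Q$. For small $\varepsilon$ this forces $v=0$. ∎

### Proof of Corollary 3

Rescale $(x,t)$ so that $\mathsf a=1$. The system then has the form (1), with $u=(\varrho,\varrho w,\mathsf E)$, $L=(0,0,1)^T$, and $g$ a positive multiple of $\vartheta^4$.

We have $f(ku)=kf(u)$ and $g(ku)=g(u)$ for $k>0$. So dividing $u$ by the upstream density $\varrho_-$ replaces $L$ by $L/\varrho_-$ and makes the end states independent of $\varrho_-$. It remains to check the hypotheses of Theorem 2.

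The speeds are $w$ and $w\pm c$, where $c$ is the sound speed. In the variables $(\varrho,w,\mathsf p)$, the vector $L$ becomes $(0,0,\gamma-1)$.

* For the acoustic modes $r=(1,\pm c/\varrho,c^2)$, we have $lL=(\gamma-1)/(2c^2)$ and $D\vartheta\,r=(\gamma-1)\vartheta/\varrho$.
* For the entropy mode $r=(1,0,0)$, we have $lL=-(\gamma-1)/c^2$ and $D\vartheta\,r=-\vartheta/\varrho$.

So (H2) holds.

By Galilean invariance and reflection, take a stationary shock with $w_->c_-$ and $0<w_+<c_+$. The outgoing vectors are $r_2(u_+)$ and $r_3(u_+)$. Majda stability thus means $l_1(u_+)(u_+-u_-)\ne0$, where $l_1=d\mathsf p-\varrho c\,dw$ up to a factor.

Put $W=w_--w_+$. The jump relations give $\mathsf p_+-\mathsf p_-=\varrho_-w_-W$ and $0<W<2w_-/(\gamma+1)$. Hence
$$l_1(u_+)(u_+-u_-)=\mathsf p_+-\mathsf p_--\tfrac{\gamma-1}2\varrho_-W^2+c_+\varrho_-W=\varrho_-W\big(w_-+c_+-\tfrac{\gamma-1}2W\big)>0 .$$
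This completes the proof. ∎

### Proof of Proposition 4

In [NPZ] there is a positive definite symmetrizer $A_0$ with $A_0LB$ symmetric and nonnegative, and no eigenvector of $A$ lies in $\ker LB$. This kernel is a hyperplane, so the eigenvalues are simple. Also
$$d_j=\frac{r_j^TA_0LBr_j}{r_j^TA_0r_j}>0.$$

For a $k$-shock of small amplitude $\epsilon$, we use the following facts from [NPZ, Appendix A and Theorem 1.6, arXiv numbering].

* $U'$ and $U''$ decay exponentially, and $U'=O(\epsilon^2)$.
* $U'$ is parallel to $r_k+O(\epsilon)$, and $a_k'<0$.
* $\mathcal L$ has no $L^2$ eigenvalue $\lambda\ne0$ with $\operatorname{Re}\lambda\ge0$.

The first two facts give (H1), (H3) and Majda stability of $(u_-,u_+)$. The third, applied to $v-\beta U'/\lambda$, gives (D) for $\lambda\ne0$.

For $\lambda=0$, the function $\mathcal Mv+\beta U$ is constant. Since $v\in L^2$, we get $\beta=0$ and $Av=Ly'$, where $y=K(Bv)$. On each side of the unique sonic point,
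$$y''+BA^{-1}L\,y'-y=0 .$$
The limiting equations have characteristic roots of opposite signs. So on each side the decaying solutions are the multiples of $K(BU')$. This function never vanishes, because $BU'$ has a fixed sign. By continuity of $y$, the two multiples coincide. Hence $v\in\mathbb CU'$. ∎
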